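\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Group}{\mathfrak{G}}
\newcommand{\Ht}{\mathrm{H}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\codim}{codim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[A short proof of finiteness and rigidity]
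{A short proof of finiteness and rigidity of $J$-holomorphic curves in symplectic three-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eftekhary proved that, for a generic compatible almost complex structure on a closed symplectic three-fold $M$, a class $\beta$ with $c_1(M).\beta=0$ and divisibility at most $4$ contains finitely many somewhere injective curves of each genus, all of them embedded and $4$-rigid. We give a short proof, based on the linear span of the branches of a single normal deformation of a cover. An additional second variation argument removes the bound $4$. This recovers Wendl's super-rigidity theorem for three-folds without his analysis of Petri's condition on jet spaces.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M,\omega)$ be a closed symplectic manifold of real dimension six, and let $\Jcal$ be the space of smooth $\omega$-compatible almost complex structures, with the $C^\infty$ topology. For $J\in\Jcal$, write $\Mcal_g(\beta;J)$ for the set of somewhere injective $J$-holomorphic maps from closed connected surfaces of genus $g$ in the class $\beta\in\Ht_2(M,\Z)$, up to reparametrization. If $c_1(M).\beta=0$ and $J$ is generic, this set is discrete. To prove that it is finite, one has to prevent its elements from accumulating on a multiple cover.

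\begin{defn}
The \emph{divisibility} of $\beta$ is
$|\beta|=\sup\{n\geq 1\ |\ \beta\in n\Ht_2(M,\Z)\}$.
\end{defn}

Our aim is a short proof of the main theorem of \cite{E}. A set is called \emph{residual} (in \cite{E}, of second category) if its complement is meagre.

\begin{thm}[Eftekhary]\label{thm:main}
There is a residual subset of $\Jcal$ whose elements $J$ have the following property. If $g\geq0$, $c_1(M).\beta=0$ and $|\beta|\leq4$, then $\Mcal_g(\beta;J)$ is finite, and its elements are embedded and $4$-rigid.
\end{thm}

To define rigidity, let $C\subset M$ be an embedded $J$-holomorphic curve with normal bundle $N$, and let $\pi:\Sigma\to C$ be a holomorphic branched covering by a closed Riemann surface. For $X\in\Gamma(\Sigma,\pi^*N)$, let $\Kcal_\pi X$ be the normal component of
\begin{equation}\label{eq:CR}
\nabla X+J\circ\nabla X\circ j_\Sigma+(\nabla_XJ)\circ d\pi\circ j_\Sigma .
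\end{equation}
Here $\nabla$ is the Levi-Civita connection; any torsion-free connection gives the same result. The operator $\Kcal_\pi$ is the pull-back of the \emph{normal operator} $\Kcal=\Kcal_{\mathrm{Id}}$ of $C$. The curve is \emph{$n$-rigid} if $\Ker\Kcal_\pi=0$ whenever $\deg\pi\leq n$, and \emph{super-rigid} if this holds for all $n$.

The proof of theorem~\ref{thm:main} is complete at the end of section~\ref{sec:index}. Section~\ref{sec:second} is not needed for it, and shows that the same set-up gives the following stronger statement.

\begin{thm}[Wendl]\label{thm:super}
For $J$ in a residual subset of $\Jcal$, all $g\geq0$ and all $\beta$ with $c_1(M).\beta=0$, the set $\Mcal_g(\beta;J)$ is finite, and its elements are embedded and super-rigid.
\end{thm}

Generic super-rigidity was conjectured by Bryan and Pandharipande \cite{BP} in their work on the Gopakumar--Vafa formula. Eftekhary's proof of theorem~\ref{thm:main} passes to a Galois cover, decomposes the group ring, and treats the types of irreducible real representations of subgroups of $S_4$ separately. A further compactness argument then leads from $C^\ell$ to smooth almost complex structures. Wendl \cite{W} proved theorem~\ref{thm:super} by stratifying the space of covers according to the representations in the kernel and cokernel. His main step is the genericity of Petri's condition, which rests on a rank estimate in jet spaces. Doan and Walpuski \cite{DW} gave a more concise account of that proof using local systems on orbifolds, and Morozov and Shelukhin \cite{MoSh} have recently adapted the jet method to Laplace-type operators.

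The present argument follows one solution at a time. Suppose that $0\neq Y\in\Ker\Kcal_\pi$ and $\deg\pi=d$. The $d$ local branches of $Y$ add up to zero. Discarding the linear relations among them leaves a multi-valued solution with at most $d-1$ \emph{linearly independent} components $X_i$. Such solutions, normalized and with their branch points free to move, have negative expected dimension. Transversality can fail only through a relation $\sum X_i\otimes\xi_i=0$, where the $\xi_i$ solve the adjoint equation, and such a relation needs at least four terms. This proves $4$-rigidity. No decomposition into irreducible representations, list of groups or stratification by kernel dimension is involved, and the argument takes place directly among smooth $J$. For larger $d$ we add the relation to the equations, and show that it imposes infinitely many independent conditions.

Several ingredients come from earlier work, and we prove them in the form needed here. The rescaling in proposition~\ref{prop:finite}, the use of variations of $J$ that vanish along the curve, and the comparison of the index with the number of branch points are in \cite{E}; see also \cite{W,DW2}. Twisting by flat bundles goes back to Taubes \cite{T}. It was developed in \cite{W,DW}, where the exact index is computed. Lemma~\ref{lem:three} is an observation of Eftekhary, in the general form given in \cite{DW}. The strategy of section~\ref{sec:second} is due to Henry \cite{H}, in the context of domain perturbations: one adjoins the degeneracy condition to the equations, uses a Sard-type theorem that does not require surjectivity, and detects infinite rank with rapidly oscillating functions. What appears to be new is the use of one solution with independent components in place of the representation theory, and lemma~\ref{lem:rank} in place of the jet space analysis.

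\section{Moduli space of embedded curves}\label{sec:moduli}

From now on, an \emph{embedded curve} is a closed connected embedded $J$-holomorphic curve $C$ with $c_1(M).[C]=0$. If its genus is $h$, its normal bundle $N$ has complex rank $2$ and degree $2h-2$. Hence $\chi(N)=0$ and $\Kcal$ has index zero. We take as known the following standard result, which concerns somewhere injective curves only; see \cite[theorem 1.1 and the proof of theorem 1.4]{OZ} and \cite[chapter 3]{MS}.

\begin{prop}\label{prop:standard}
For $J$ in a residual set $\Jcal_{reg}\subset\Jcal$, no somewhere injective $J$-holomorphic curve has negative Chern number. Those of Chern number zero are embedded and Fredholm regular, and any two of them have equal or disjoint images.
\end{prop}

Regularity makes $\Kcal$ surjective, so these curves are $1$-rigid.

Identify a neighbourhood of an embedded curve $C$ with a neighbourhood of the zero section in $N$. In a local trivialization, with coordinates $(z,v)$, write $J$ as a block matrix $(J_{ab})_{a,b=1,2}$. Along $C$ we have $J_{21}=0$, while $J_{11}=j$ and $J_{22}=I$ are the complex structures of $C$ and $N$. Formula (\ref{eq:CR}) becomes
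\begin{equation}\label{eq:local}
\Kcal X=dX+I\circ dX\circ j+(\p_XJ_{21})\circ j .
\end{equation}

\begin{prop}\label{prop:finite}
Let $J\in\Jcal_{reg}$, and suppose that all its embedded curves are $n$-rigid. If $c_1(M).\beta=0$ and $|\beta|\leq n$, then $\Mcal_g(\beta;J)$ is finite.
\end{prop}

\begin{proof}
We use Gromov compactness in the following form \cite{Hu,IS}. Suppose that $J_m\to J_\infty$ smoothly, and consider closed connected $J_m$-holomorphic curves of fixed genus and bounded area in a fixed compact set. Then a subsequence converges to a connected nodal $J_\infty$-holomorphic curve. The images converge in the Hausdorff distance, and the homology classes eventually equal that of the limit.

Suppose that $f_1,f_2,\dots$ are distinct elements of $\Mcal_g(\beta;J)$, and pass to such a limit. Its non-constant components cover somewhere injective curves. Their Chern numbers are non-negative and have a positive combination equal to zero, so they all vanish. By proposition~\ref{prop:standard} and connectedness, the image of the limit is a single embedded curve $C$. For large $m$ we can therefore regard $f_m$ as a map into $N$, with $0<\epsilon_m:=\max|f_m|\to0$. Its degree $d$ over $C$ satisfies $\beta=d[C]$. Thus $d$ is independent of $m$, and $d\leq n$.

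The map $\epsilon_m^{-1}f_m$ is holomorphic for the structure
$$J_m(z,v)=\begin{pmatrix}J_{11}&\epsilon_mJ_{12}\\ \epsilon_m^{-1}J_{21}&J_{22}\end{pmatrix}(z,\epsilon_mv),
\quad\text{which tends to}\quad
J_\infty=\begin{pmatrix}j&0\\ \p_vJ_{21}&I\end{pmatrix}$$
smoothly on compact subsets of $N$. Let $p:N\to C$ be the projection. A Hermitian connection on $N$ gives a $1$-form $\lambda=\frac12\langle Iv,\nabla v\rangle$ on the total space, and $d\lambda$ is positive on vertical complex lines. The form $p^*(\omega|_C)$ vanishes on these, and is positive on all other $J_\infty$-complex lines. So for a large constant $R$, the closed form $d\lambda+Rp^*(\omega|_C)$ tames $J_\infty$ on the disc bundle of radius $2$, and it tames $J_m$ for large $m$. Its integral over $\epsilon_m^{-1}f_m$ is $Rd\int_C\omega$, which bounds the areas.

Apply Gromov compactness again. Some non-constant component of the limit meets the unit sphere bundle. Write this component as $(\pi,X)$, where $\pi:\Sigma\to C$ and $0\neq X\in\Gamma(\Sigma,\pi^*N)$. By the form of $J_\infty$, the map $\pi$ is holomorphic, and its degree is at most $d$. It is not constant, since a fibre of $N$ contains no closed holomorphic curve. Finally, (\ref{eq:local}) gives $\Kcal_\pi X=0$, contradicting $n$-rigidity.
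\end{proof}

It remains to prove generic rigidity, and for this we record how $\Kcal$ depends on $J$. Fix $J_*\in\Jcal$. The map $u\mapsto J_*e^u$ identifies $\Jcal$ with the Fr\'echet space of smooth endomorphisms of $TM$ that anti-commute with $J_*$ and are symmetric for $\omega(\cdot,J_*\cdot)$. For differential calculus we give this vector space the $C^{10}$ norm: \emph{open}, \emph{near} and \emph{of class $C^1$} refer to that norm. The terms \emph{nowhere dense} and \emph{meagre} always refer to the $C^\infty$ topology. Note that the implicit function theorem does not require the space of parameters to be complete.

\begin{lem}\label{lem:families}
There are countably many families of first order operators
$$\Kcal_J:\Gamma(C,N)\to\Gamma(C,E),\qquad J\in\Ucal,$$
each with a fixed surface $C$, fixed real bundles $N,E$ and an open set $\Ucal\subset\Jcal$, such that the following hold.
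\begin{enumerate}
\item[(a)] Up to a diffeomorphism and bundle isomorphisms, each $\Kcal_J$ is the normal operator of an embedded curve for $J$. Every $1$-rigid embedded curve, for every $J$, occurs in some family.
\item[(b)] The coefficients of $\Kcal_J$, measured in the $C^2$ norm, are $C^1$ functions of $J$.
\item[(c)] At each $J\in\Ucal$, every element of $\Acal:=\Gamma(C,\Hom_\R(N,E))$ is a directional derivative of $J\mapsto\Kcal_J$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $C$ be a $1$-rigid embedded curve for $J_0$, with normal bundle $N$, and put $E=\Lambda^{0,1}T^*C\otimes_\C N$. Let $T$ be the tangent bundle of the graph of a small section $s$ of $N$. The map $T\to TM/T$ induced by $J$ is the $N$-valued $1$-form
$$\theta(J,s)=J_{21}+J_{22}\,ds-ds\,(J_{11}+J_{12}\,ds),$$
and the graph is $J$-holomorphic exactly when $\theta=0$. From $J^2=-1$ we get
$$\theta\,(J_{11}+J_{12}\,ds)+(J_{22}-ds\,J_{12})\,\theta=0 .$$
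Near $(J_0,0)$ the two brackets are close to $j$ and $I$. Hence $\theta$ vanishes as soon as its $(0,1)$-part $\Psi(J,s)\in\Gamma(C,E)$ does.

By (\ref{eq:local}), the derivative $\p_s\theta$ at $(J_0,0)$ is $X\mapsto-(\Kcal X)\circ j$. The same computation applies at any nearby zero, after translating the fibres by $s$. So $\p_s\Psi$ is the normal operator of the graph, up to bundle isomorphisms that depend only on the graph and on the values of $J$ along it. In particular, $\p_s\Psi:C^{3,1/2}\to C^{2,1/2}$ is invertible at $(J_0,0)$.

For $J$ near $J_0$ the implicit function theorem gives a unique small zero $s_J\in C^{3,1/2}$. It is a $C^1$ function of $J$, and each $s_J$ is smooth by elliptic regularity. Put $\Kcal_J=\p_s\Psi(J,s_J)$. Its coefficients are smooth functions of the $1$-jet of $s_J$ and the $1$-jet of $J$ along the graph, which gives (b). By uniqueness, the family contains all pairs consisting of an almost complex structure and an embedded curve that are close enough to $(J_0,C)$. The space of such pairs is second countable, which gives (a).

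For (c), rename the graph of $s_J$ as $C$, and identify its normal bundle with $TC^\perp$ for the metric $\omega(\cdot,J\cdot)$. Let $A$ be a real homomorphism from $N$ to $\Lambda^{0,1}T^*C\otimes_\C N$. For $v\in N_z$, extend $\tau_v=-(Av)\circ j:T_zC\to N_z$ by zero on $N_z$. Then $\tau_v+\tau_v^{t}$ is symmetric and anti-commutes with $J$. These are the pointwise conditions defining $T_J\Jcal$. So there is $\dot J\in T_J\Jcal$ that vanishes along $C$ and has normal derivative $\p_v\dot J=\tau_v+\tau_v^t$. The path $J\exp(-tJ\dot J)$ has velocity $\dot J$ and agrees with $J$ along $C$, so it does not move the curve. By (\ref{eq:local}), the derivative of the normal operator along this path is $X\mapsto\tau_X\circ j=AX$.
\end{proof}

\section{Rigidity; a single reduction}\label{sec:reduction}

We use two standard facts. The first is unique continuation: a solution of a real linear Cauchy--Riemann equation on a connected surface is zero if it vanishes to infinite order at a point \cite[section 2.3]{MS}. The second is that a function on a punctured disc with square integrable differential belongs to $W^{1,2}$ of the whole disc. Recall also that the $L^2$ norm of a $1$-form on a surface is conformally invariant.

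\begin{defn}
A \emph{twist} on $C$ consists of a finite set $B\subset C$ and a non-zero flat Euclidean vector bundle $V$ over $C-B$, such that the monodromy group is finite and the monodromy around each point of $B$ is non-trivial.
\end{defn}

Over a disc in $C-B$, a flat orthonormal frame of $V$ turns a section $X$ of $V\otimes_\R N$ into a list of sections $X_i$ of $N$, its \emph{components}. Using smooth metrics and connections on $C$, $N$ and $E$, form the Hilbert spaces
$$\Fcal=W^{1,2}(C-B,V\otimes N),\qquad \Ecal=L^2(C-B,V\otimes E).$$
Any first order operator $\Kcal$ from $N$ to $E$ acts on components, and so defines $\Kcal^V:\Fcal\to\Ecal$. The norm of $\Kcal^V$ is at most a constant times the supremum of the coefficients of $\Kcal$. We call $X\in\Ker\Kcal^V$ \emph{full} if, over every disc in $C-B$, its components are linearly independent over $\R$ as sections. They need not be independent pointwise.

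\begin{lem}\label{lem:reduction}
If an embedded curve is $1$-rigid but not $n$-rigid, then $\Ker\Kcal^V$ contains a full element for some twist $(B,V)$ of rank at most $n-1$.
\end{lem}

\begin{proof}
Let $0\neq Y\in\Ker\Kcal_\pi$, with $\deg\pi=d\leq n$. Away from the critical values, the real functions on the fibres of $\pi$ form a flat bundle with fibre $\R^d$ and monodromy in $S_d$. Over a disc, $Y$ has branches $Y_1,\dots,Y_d$, and $\Kcal Y_i=0$. By unique continuation, the space of relations
$$\mathcal{R}=\Big\{c\in\R^d\ \Big|\ \sum c_iY_i\equiv0\Big\}\neq\R^d$$
does not change when the disc shrinks. These spaces thus form a flat sub-bundle. Let $V=\mathcal{R}^\perp$. Then $(Y_1,\dots,Y_d)$ is a section $X$ of $V\otimes N$, and its components are independent because $V\cap\mathcal{R}=0$. It lies in $W^{1,2}$ by conformal invariance.

For the same reason, $Y_1+\dots+Y_d$ is a $W^{1,2}$ solution on all of $C$. It vanishes by $1$-rigidity, so $(1,\dots,1)\in\mathcal{R}$ and $V$ has rank at most $d-1$. Finally, extend $V$ and $X$ across the critical values around which $V$ has trivial monodromy, and let $B$ consist of the remaining ones.
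\end{proof}

\section{Moduli space of full solutions}\label{sec:transversality}

The dimension count rests on the following estimate, which is proved in the next section.

\begin{prop}\label{prop:index}
Let $\Kcal$ be the normal operator of an embedded curve, and let $(B,V)$ be a twist such that $B$ has $l$ points. Then $\Kcal^V$ is Fredholm, of real index at most $-2l$.
\end{prop}

Fix a family from lemma~\ref{lem:families} and a twist $(B,V)$ on its surface, with $l=\#B$. To let the branch points move, choose vector fields $v_1,\dots,v_{2l}$ on $C$ whose values span $\bigoplus_{z\in B}T_zC$. For $b\in\R^{2l}$ let $\phi_b$ be the time-one flow of $\sum b_kv_k$, lifted to $N$ and $E$ by parallel transport. Set
$$L=L_{J,b}=(\phi_b^*\Kcal_J)^V:\Fcal\to\Ecal .$$
The Hilbert spaces do not depend on $(J,b)$. By lemma~\ref{lem:families}, $L$ is a $C^1$ function of $(J,b)$ in the operator norm. Moreover, at each $(J,b)$, every $A\in\Acal$, acting on components, is the derivative of $L$ in some direction $\dot J$. Define
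$$\Ncal=\big\{(J,b,X)\in\Ucal\times\R^{2l}\times\Fcal\ \big|\ L_{J,b}X=0,\ \|X\|=1,\ X\text{ is full}\big\}.$$

The sets $\phi_b(B)$ fill a neighbourhood of $B$ in the space of $l$-point subsets of $C$, and countably many such neighbourhoods cover that space. For each $B$ there are countably many $V$ up to isomorphism, since $\pi_1(C-B)$ is finitely generated and a finite group has finitely many orthogonal representations of each dimension. Lemmas~\ref{lem:families} and~\ref{lem:reduction} therefore give a countable collection of spaces $\Ncal$ with the following property.
\begin{itemize}
\item[$(*)$] If $J\in\Jcal_{reg}$ has an embedded curve that is not $n$-rigid, then $J$ lies in the projection of one of these spaces for which $V$ has rank at most $n-1$.
\end{itemize}

To show that these projections are meagre, we use the easy case of the Sard--Smale argument \cite{S}, in a version close to that of \cite{H}.

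\begin{lem}\label{lem:sard}
Let $H_1,H_2$ be Hilbert spaces, and let $\Phi(J,w)$ be a $C^1$ map from an open subset of $\Jcal\times H_1$ to $H_2$. Suppose that at some zero of $\Phi$ the operator $\p_w\Phi$ is Fredholm, and
$$\Index(\p_w\Phi)+\codim\Image(d\Phi)<0 .$$
Then the zeros of $\Phi$ in some neighbourhood of that point project to a nowhere dense subset of $\Jcal$.
\end{lem}

\begin{proof}
Move the point to the origin. Composing $\Phi$ with the orthogonal projection onto $\Image(d\Phi)$ can only enlarge its zero set. So we may assume that $d\Phi$ is onto and that $\Index(\p_w\Phi)<0$.

Let $K=\Ker\p_w\Phi$. Choose a subspace $P\subset\Jcal$ that $d\Phi$ maps isomorphically onto a complement of $\Image(\p_w\Phi)$, so that $\dim K<\dim P<\infty$. Let $\Jcal'$ be the $L^2$-orthogonal complement of $P$ in $\Jcal$. The implicit function theorem expresses the components in $P\times K^\perp$ of the nearby zeros as $C^1$ functions of their components $(u,k)\in\Jcal'\times K$. These zeros thus project into a set
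$$\{u+e(u,k)\ |\ \|u\|_{C^{10}}\leq\epsilon,\ |k|\leq\epsilon\},$$
where $e$ is a $C^1$ map with values in $P$. This set is closed, because $k$ ranges over a compact ball. It meets each translate of $P$ in a set of measure zero, because $\dim K<\dim P$. Hence it has no interior in the $C^\infty$ topology.
\end{proof}

Let $L^*$ be the Hilbert space adjoint of $L$. Call a point $(J,b,X)\in\Ncal$ \emph{degenerate} if there is $0\neq\xi\in\Ecal$ with
\begin{equation}\label{eq:degenerate}
L^*\xi=0,\qquad \langle AX,\xi\rangle=0\quad\text{for all }A\in\Acal .
\end{equation}

\begin{prop}\label{prop:nondegenerate}
The non-degenerate points of $\Ncal$ project to a meagre subset of $\Jcal$.
\end{prop}

\begin{proof}
Put $w=(b,X)$ and $\Phi(J,w)=(L_{J,b}X,\|X\|^2-1)$. By proposition~\ref{prop:index},
$$\Index(\p_w\Phi)=2l+\Index(L)-1\leq-1 .$$
Suppose that $(\xi,t)$ is orthogonal to the image of $d\Phi$ at a point of $\Ncal$. The variation $\dot X=X$ shows that $t=0$. The other variations of $X$, and those of $J$, then give (\ref{eq:degenerate}). So $d\Phi$ is onto at every non-degenerate point, and lemma~\ref{lem:sard} applies there. Since $\Ncal$ is second countable, countably many of the resulting neighbourhoods cover these points.
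\end{proof}

Let us write (\ref{eq:degenerate}) locally. On a small disc $U\subset C-B$, choose coordinates $x,y$ and trivializations of $N$ and $E$ in which $L$ acts on each component by
$$D=\p_x+I\p_y+Z .$$
Here $I$ is the standard complex structure of $\R^4=\C^2$, and $Z$ is a smooth real matrix function. Define row vectors $\xi_i$ by $\langle Y,\xi\rangle=\sum_i\int_U\xi_iY_i\,dx\,dy$ for $Y$ supported in $U$. Integration by parts reads
$$\int\eta\,DY=-\int(D'\eta)\,Y,\qquad\text{where}\quad D'\eta=\p_x\eta+(\p_y\eta)I-\eta Z .$$
Thus $L^*\xi=0$ implies $D'\xi_i=0$. This is again a Cauchy--Riemann equation, so the $\xi_i$ are smooth and obey unique continuation. The second condition in (\ref{eq:degenerate}) gives the identity of $4\times4$ matrices
\begin{equation}\label{eq:petri}
\sum_iX_i\,\xi_i=0\quad\text{on }U .
\end{equation}

\begin{lem}\label{lem:three}
If $V$ has rank at most $3$, then $\Ncal$ has no degenerate points.
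\end{lem}

\begin{proof}
Suppose otherwise, and choose $U$ on which $\xi\not\equiv0$. After a constant change of frame, $\xi_1,\dots,\xi_r$ are linearly independent and the other $\xi_i$ vanish, where $1\leq r\leq3$. Since $X$ is full, $X_1,\dots,X_r$ are also linearly independent.

Suppose that $X_2=fX_1$ on a disc where $X_1$ has no zeros, with $f$ a real function. Then $(\p_xf+\p_yf\,I)X_1=0$, so $f$ is constant, which is impossible. By unique continuation, the $4\times r$ matrix with columns $X_i$ therefore has rank at least $\min(r,2)$ on a dense open subset of $U$. The same reasoning applies to the $r\times4$ matrix with rows $\xi_i$. By (\ref{eq:petri}) the product of these two matrices is zero, so their ranks add up to at most $r$. But $2\min(r,2)>r$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
By proposition~\ref{prop:nondegenerate} and lemma~\ref{lem:three}, each $\Ncal$ for which $V$ has rank at most $3$ projects to a meagre set. Remove these countably many sets from $\Jcal_{reg}$. For the remaining $J$, all embedded curves are $4$-rigid by $(*)$. Propositions~\ref{prop:standard} and~\ref{prop:finite} give the other assertions.
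\end{proof}

\section{Index computation}\label{sec:index}

\begin{proof}[Proof of proposition~\ref{prop:index}]
Let $r$ be the rank of $V$, and let $\Group\subset O(r)$ be its monodromy group. The regular covering of $C-B$ with group $\Group$ that trivializes $V$ extends to a branched covering $\pi:\Sigma\to C=\Sigma/\Group$. By conformal invariance and the removability of punctures, pull-back identifies $\Kcal^V$ with the $\Group$-invariant part of
$$1\otimes\Kcal_\pi:W^{1,2}(\Sigma,\R^r\otimes\pi^*N)\to L^2\big(\Sigma,\R^r\otimes(\Lambda^{0,1}T^*\Sigma\otimes_\C\pi^*N)\big).$$
Hence $\Kcal^V$ is Fredholm. Terms of order zero are compact, so for the index we may replace $\Kcal$ by the $\bar\p$-operator of a holomorphic structure on $N$.

The kernel and cokernel are then the invariant parts of $\Ht^i(\Sigma,\C^r\otimes_\C\pi^*N)$ for $i=0,1$. These equal $\Ht^i(C,\Vcal\otimes N)$, where $\Vcal=(\C^r\otimes\pi_*\Ocal_\Sigma)^\Group$. This sheaf is a direct summand of a locally free sheaf, so it is a holomorphic vector bundle, of rank $r$. Since $N$ has rank $2$ and $\chi(N)=0$, the Riemann--Roch theorem gives
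$$\Index(\Kcal^V)=2\chi(\Vcal\otimes N)=4\deg\Vcal .$$

Local sections $f_1,\dots,f_r$ of $\Vcal$ are equivariant holomorphic maps to $\C^r$. Because $\Group\subset O(r)$, the function $\det(f_1,\dots,f_r)^2$ is invariant and descends to $C$. This defines a holomorphic map $(\det\Vcal)^{\otimes2}\to\Ocal_C$, which is an isomorphism over $C-B$. At a point of $\Sigma$ above $B$, all the $f_i$ take values in the proper subspace fixed by the local monodromy. So the map vanishes at each of the $l$ points of $B$. Therefore $2\deg\Vcal\leq-l$.
\end{proof}

\section{Second variation and covers of arbitrary degree}\label{sec:second}

We now let $V$ have any rank, and show that the degenerate points also project to a meagre set. Fix $L=L_{J,b}$. Let $\Pi$ and $\Pi'$ be the $L^2$-orthogonal projections onto $\Ker L$ and $\Ker L^*$. These spaces are finite dimensional, and their elements are smooth away from $B$. Choose a bounded operator $G:\Ecal\to\Fcal$ with $GL=1-\Pi$ and $LG=1-\Pi'$.

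\begin{lem}\label{lem:rank}
If $X\in\Ker L$ is full and $0\neq\xi\in\Ker L^*$, then the symmetric bilinear form
$$q(A,A')=\langle A'GAX+AGA'X,\ \xi\rangle$$
on $\Acal$ has infinite rank.
\end{lem}

\begin{proof}
Suppose that the rank is finite. We work on a disc $U$ on which $\xi\not\equiv0$, with the notation of section~\ref{sec:transversality}.

\smallskip\noindent
{\bf Step 1.} We show that for every $k\geq0$ and every smooth matrix function $A$ on $U$,
\begin{equation}\label{eq:identity}
\sum_iD^k(AX_i)\,\xi_i=\sum_iX_i\,(D')^k(\xi_iA).
\end{equation}
Complexify all spaces, and extend operators linearly and pairings bilinearly. The new scalars are unrelated to the matrix $I$. Let $\mu$ tend to infinity along the imaginary axis. For $f$ smooth and compactly supported in $U$, a telescoping sum gives
$$L\Big(e^{\mu x}\sum_{k<n}\mu^{-k-1}(-D)^kf\Big)=e^{\mu x}\big(f-\mu^{-n}(-D)^nf\big).$$
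Apply $G$. The term involving $\Pi$ consists of Fourier transforms of smooth compactly supported functions, so it decays faster than any power of $\mu$. Hence, for every $n$,
\begin{equation}\label{eq:green}
G(e^{\mu x}f)=e^{\mu x}\sum_{k<n}\mu^{-k-1}(-D)^kf+O(|\mu|^{-n})\quad\text{in }L^2 .
\end{equation}
For $A,A'$ compactly supported in $U$, we obtain the asymptotic expansion
\begin{equation}\label{eq:expansion}
q(e^{\mu x}A,e^{-\mu x}A')\sim\sum_{k\geq0}\mu^{-k-1}\big\langle A'(-D)^k(AX)-AD^k(A'X),\ \xi\big\rangle .
\end{equation}

On the other hand, finite rank means that $q(A,A')=\sum_a\pm q(A,A_a)\,q(A',A_a)$ for finitely many fixed $A_a\in\Acal$. Each factor
$$q(e^{\pm\mu x}A,A_a)=\langle A_aG(e^{\pm\mu x}AX),\xi\rangle+\langle e^{\pm\mu x}AGA_aX,\xi\rangle$$
decays faster than any power of $\mu$. For the first term this follows from (\ref{eq:green}). For the second, it holds because $GA_aX$ is smooth on $U$ by elliptic regularity. So every coefficient in (\ref{eq:expansion}) vanishes. After integration by parts, this says that
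$$\sum_i\int_U\xi_i\,A'\,D^k(AX_i)=\sum_i\int_U(D')^k(\xi_iA)\,A'\,X_i .$$
As $A'$ is arbitrary, (\ref{eq:identity}) follows. That identity is local, so $A$ need not have compact support.

\smallskip\noindent
{\bf Step 2.} We show by induction on $k=|\alpha|$ that, for all multi-indices $\alpha$,
\begin{equation}\label{eq:jets}
\sum_i(\p^\alpha X_i)\,\xi_i=0\quad\text{on }U .
\end{equation}
Assume this for $|\alpha|<k$; for $k=0$ nothing is assumed. By the Leibniz rule, $\sum_iX_i\,\p^\alpha\xi_i=0$ for $|\alpha|<k$ as well. Write $\equiv$ for equality modulo derivatives of $X_i$ (or of $\xi_i$) of order less than $k$, multiplied on the left (on the right, for $\xi_i$) by matrices independent of $i$. Such terms contribute nothing to the sums in (\ref{eq:identity}) and (\ref{eq:jets}). Differentiating $DX_i=0$ gives
\begin{equation}\label{eq:trade}
\p_x^{k-m}\p_y^mX_i\equiv I^m\p_x^kX_i,\qquad 0\leq m\leq k .
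\end{equation}

Take any point of $U$ as the origin. Let $\kappa$ be the real matrix of complex conjugation on $\C^2$, so that $\kappa I=-I\kappa$, and take
$$A=x\kappa+y\kappa I .$$
Then $A(0)=0$, $\p_xA+I\p_yA=2\kappa$ and $\p_xA+(\p_yA)I=0$. At the origin, therefore,
\begin{align*}
D^{k+1}(AX_i)&\equiv(k+1)(\p_x+I\p_y)^k(2\kappa X_i)\\
&=2(k+1)\,\kappa\,(\p_x-I\p_y)^kX_i\equiv2^{k+1}(k+1)\,\kappa\,\p_x^kX_i,\\
(D')^{k+1}(\xi_iA)&\equiv0 .
\end{align*}
Now (\ref{eq:identity}), with $k+1$ in place of $k$, gives $\sum_i(\p_x^kX_i)\xi_i=0$ at the chosen point. With (\ref{eq:trade}), this completes the induction.

\smallskip
Finally, choose $z\in U$ and $v\in\R^4$ such that the real numbers $c_i=\xi_i(z)v$ are not all zero. By (\ref{eq:jets}), the solution $\sum c_iX_i$ vanishes to infinite order at $z$. It therefore vanishes on $U$, which contradicts the fullness of $X$.
\end{proof}

\begin{prop}\label{prop:degenerate}
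The degenerate points of $\Ncal$ project to a meagre subset of $\Jcal$.
\end{prop}

\begin{proof}
Let $\Ncal'$ be the set of $(J,b,X,\xi)$ such that $(J,b,X)\in\Ncal$ and $\xi\neq0$ satisfies (\ref{eq:degenerate}). By second countability, it suffices to show that each point of $\Ncal'$ has a neighbourhood in $\Ncal'$ with nowhere dense projection. Fix such a point, put $\nu=\dim\Ker L+\dim\Ker L^*$, and let $m>2l+\nu$. The subspace
$$\Acal_0=\{A\in\Acal\ |\ AX\in\Image L,\ A^*\xi\in\Image L^*\}$$
has finite codimension; here $A^*$ is the adjoint of $A:\Fcal\to\Ecal$. By lemma~\ref{lem:rank}, there are $A_1,\dots,A_m\in\Acal$ such that the functionals $q(\cdot,A_a)$ are linearly independent on $\Acal_0$. With $w=(b,X,\xi)$, the map
$$\Phi(J,w)=\big(L_{J,b}X,\ L_{J,b}^*\xi,\ \langle A_1X,\xi\rangle,\dots,\langle A_mX,\xi\rangle\big)\in\Ecal\times\Fcal\times\R^m$$
vanishes on $\Ncal'$. The indices of $L$ and $L^*$ cancel, so $\Index(\p_w\Phi)=2l-m$.

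For $A\in\Acal_0$, choose $\dot J$ with $\dot L=A$, and set $\dot b=0$, $\dot X=-GAX$ and $\dot\xi=-G^*A^*\xi$. Since $LGL=L$ and $L^*G^*L^*=L^*$, the derivative of $\Phi$ in this direction is
$$\big(0,\ 0,\ -q(A,A_1),\dots,-q(A,A_m)\big).$$
Thus $\Image(d\Phi)$ contains $0\times0\times\R^m$. Varying $X$ and $\xi$ then shows that it contains $\Image L\times\Image L^*\times\R^m$, so its codimension is at most $\nu$. As $2l-m+\nu<0$, lemma~\ref{lem:sard} applies.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:super}]
By propositions~\ref{prop:nondegenerate} and~\ref{prop:degenerate}, every $\Ncal$ projects to a meagre set. For $J\in\Jcal_{reg}$ outside these countably many sets, all embedded curves are super-rigid by $(*)$. Now apply propositions~\ref{prop:standard} and~\ref{prop:finite}.
\end{proof}

\section{Conclusion and final remarks}

The bound in theorem~\ref{thm:main} has a simple origin. A cover of degree $d$ gives at most $d-1$ independent components, and a relation (\ref{eq:petri}) needs at least four. Relations with four terms do exist locally, as observed in \cite{W,DW}. For the standard $\bar\p$-operator on $\C$, one is given by
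$$z\,\mathrm{Re}(v)+\sqrt{-1}\,z\,\mathrm{Im}(v)-\mathrm{Re}(zv)-\sqrt{-1}\,\mathrm{Im}(zv)=0,\qquad v\in\C .$$
So the local argument of lemma~\ref{lem:three} stops at rank three. Lemma~\ref{lem:rank} does not try to exclude such relations. It holds for every operator, with no genericity assumption, and shows that a relation does not survive a generic perturbation.

The method only shows that the non-rigid locus is meagre. It does not describe the smooth walls inside that locus. Their description is needed to follow curve counts along paths of almost complex structures, and for that purpose one still needs the stratifications of \cite{W,DW}.

\end{document}
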